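# How many graphs carry an optimal transport plan? Leafwise twist and generic costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moameni proved that under the $m$-twist condition every optimal plan lies on $m$ graphs. We show that, for nondegenerate or real-analytic costs, this condition is needed only almost everywhere along each level set of $D_yc(\cdot,y)$. We then find the exact number of graphs for an open dense set of smooth costs on any pair of closed manifolds. If the target has smaller dimension than the source, the number is one: Monge's problem has a unique solution for every absolutely continuous source measure and every target measure, although no smooth cost on a closed manifold is twisted. We also determine all regularities and dimensions in which this property is generic, and give a multi-marginal extension.

## 1. Introduction

Let $X$ and $Y$ be second countable smooth manifolds without boundary, of dimensions $n\ge1$ and $\ell\ge1$. "Closed" means compact and connected. Costs $c:X\times Y\to\mathbb R$ are bounded and continuous, and marginals $\mu,\nu$ are Borel probability measures.

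A set is *$d$-rectifiable* if it is covered by countably many Lipschitz images, in charts, of subsets of $\mathbb R^d$. A subset of $X$ is *small* if it is $(n-1)$-rectifiable. Absolutely continuous measures vanish on small sets.

Let $M(c)$ be the least $m$ such that, for every absolutely continuous $\mu$ and every $\nu$, each optimal plan is concentrated on the graphs of $m$ Borel maps $X\to Y$. Put $M(c)=\infty$ if there is no such $m$. When $c$ is differentiable in $x$, put
$$\tau(c)=\sup_{(x,p)\in T^*X}\#\{y: D_xc(x,y)=p\}.$$
The *$m$-twist condition* is $\tau(c)\le m$. The case $m=1$ is the classical twist condition.

### Previous results

Moameni [Mo] proved the following, for any Polish space $Y$. Suppose $\tau(c)\le m$, $\mu$ is non-atomic, and $c$-concave functions are differentiable $\mu$-a.e. Then each optimal plan has the form
$$\gamma=\sum_{i=1}^m\alpha_i\,(\mathrm{id}\times G_i)_\#\mu,\qquad \alpha_i\ge0,\quad \sum_i\alpha_i(x)=1\quad\mu\text{-a.e.}\tag{1}$$
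To my knowledge this is still the best general upper bound on the number of graphs. The closest related results are these.

* Champion and De Pascale [CD] treat $m=1$ using only $c$-monotonicity.
* The multi-marginal criteria of [KP, MoP] reduce to the twist and $m$-twist conditions when there are two marginals.
* The theory of transport between unequal dimensions in [McP] works with twisted costs. Results such as [GM2, JK, AM] concern particular costs, with geometric conditions on the domains or marginals.
* No $C^1$ cost on a closed $X$ is twisted, because $c(\cdot,y)-c(\cdot,y')$ has a critical point. For closed manifolds with $\ell=n$, McCann and Rifford [McR] show that $M(c)\ge2$ on an open dense subset of $C^2$. They prove generic uniqueness of the optimal plan for *fixed* marginals. They ask whether a generic cost gives uniqueness for *all* absolutely continuous marginals.
* Moameni and Rifford [MoR] prove that costs with this last property are dense in $C^0$.

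### New results

For $(y,q)\in T^*Y$, the corresponding *leaf* is
$$\mathcal L_{y,q}=\{(x,y): x\in X,\ D_yc(x,y)=q\}.$$
Such level sets are central in [McP]. For $\ell\le n$, call $N\subset X\times Y$ *leaf-null* if $\mathcal H^{n-\ell}(N\cap\mathcal L_{y,q})=0$ for every $(y,q)$. Say that $c$ is *$m$-twisted off $N$* if
$$\#\{y:(x,y)\notin N,\ D_xc(x,y)=p\}\le m\quad\text{for all }(x,p).$$
Every cost differentiable in $x$ is $m$-twisted off
$$N_m(c)=\big\{(x,y):\#\{y':D_xc(x,y')=D_xc(x,y)\}>m\big\}.$$
The $m$-twist condition requires $N_m(c)$ to be empty.

**Theorem A.** Assume one of the following.

(a) $c$ is differentiable in $x$, $\tau(c)\le m$, and $\mu$ vanishes on small sets. Here $Y$ may be any Polish space.

(b) $\ell\le n$, $c\in C^2$, and $\mu$ is absolutely continuous. Moreover $c$ is $m$-twisted off a leaf-null Borel set $N$, at whose points $D^2_{xy}c$ has rank $\ell$.

(c) $\ell\le n$, the manifolds and $c$ are real-analytic, $N_m(c)$ is leaf-null, and $\mu$ vanishes on small sets.

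Then for every $\nu$ there are Borel maps $G_1,\dots,G_m$ such that every optimal plan has the form (1) with these same maps. If $m=1$, the optimal plan is unique.

Part (a) is a routine combination of [Mo] and [CD]. Parts (b) and (c) are the new ones. The next theorem is the main result.

**Theorem B.** Let $X,Y$ be closed. There is an open dense set $\mathcal U\subset C^\infty(X\times Y)$ such that the following holds for every $c\in\mathcal U$.

(i) If $\ell<n$, then $N_1(c)$ meets each leaf in a finite set. For every $\mu$ vanishing on small sets and every $\nu$, the optimal plan is unique and is induced by a map. In particular $M(c)=1<\tau(c)$.

(ii) If $\ell=n$, then $M(c)=\tau(c)$. This number is finite, even, and locally constant in $c$.

(iii) If $\ell>n$, then $M(c)=\infty$.

The last theorem treats all regularities and any number of marginals. Let $X,Y_1,\dots,Y_k$ be closed manifolds of positive dimension. Put $Y=Y_1\times\dots\times Y_k$ and $\ell_*=\max_i\dim Y_i$.

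Call $c$ a *Monge cost* if, for every absolutely continuous $\mu$ on $X$ and all $\nu_i$ on $Y_i$, the optimal plan with these $k+1$ marginals is unique and lies on a graph over $X$. For non-integer $r$, let $C^r$ denote the closure of $C^\infty$ in the Hölder norm.

**Theorem C.** Let $0\le r\le\infty$. The Monge costs contain a dense $G_\delta$ subset of $C^r(X\times Y)$ if
$$r<2,\qquad\text{or}\qquad r<2n/\ell_*,\qquad\text{or}\qquad \dim Y<n.$$
They are nowhere dense if $r\ge2$ and $\ell_*\ge n$. In particular, for two marginals, Monge costs are generic in $C^r$ **if and only if** $r<2$ or $\ell<n$.

This strengthens the density theorem of [MoR] from density to genericity, from $C^0$ to every $r<2$, and from unique plans to unique maps. Exchanging $X$ and $Y$ if necessary, it answers the question of [McR] affirmatively whenever $\ell\ne n$ or $r<2$.

We do not treat that uniqueness question when $\ell=n$ and $r\ge2$. For $k\ge2$, Theorem C also leaves open the range $\ell_*<n\le\dim Y$, $r\ge2n/\ell_*$.

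## 2. Monotone sets

A set $\Gamma\subset X\times Y$ is *$c$-monotone* if
$$c(x,y)+c(x',y')\le c(x,y')+c(x',y)\quad\text{for all }(x,y),(x',y')\in\Gamma.$$
Write $\Gamma_x=\{y:(x,y)\in\Gamma\}$.

The support of an optimal plan is $c$-monotone [GM1], and the average of two optimal plans is optimal. So for given $\mu,\nu$, the closure $\Gamma$ of the union of the supports of all optimal plans is $c$-monotone.

**Lemma 1.** Suppose a closed set $\Gamma$ carries all optimal plans and $\#\Gamma_x\le m$ for $\mu$-a.e. $x$. Then the conclusion of Theorem A holds.

*Proof.* Choose a Borel set $X_0$ of full measure on which $\#\Gamma_x\le m$. By the Lusin–Novikov theorem, $\Gamma\cap(X_0\times Y)$ is the disjoint union of the graphs of $m$ Borel maps $G_i$ defined on Borel subsets of $X$. The restriction of an optimal plan to the $i$-th graph has first marginal $\alpha_i\mu$, and $\sum\alpha_i=1$ a.e. Extending each $G_i$ by a constant gives (1). If $m=1$, every optimal plan equals $(\mathrm{id}\times G_1)_\#\mu$. ∎

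The next lemma is a standard cone argument; compare [CD].

**Lemma 2.** Let $c$ be differentiable in $x$ and let $\Gamma$ be $c$-monotone. For all $x$ outside a small set, $D_xc(x,\cdot)$ is constant on $\Gamma_x$.

*Proof.* Work in a chart $\mathbb R^n$ of $X$. Take distinct $a,b\in\mathbb Q^n$ and a rational $\delta>0$, and put $\epsilon=|a-b|/4$. Let $S_{a,b,\delta}$ be the set of $x$ for which there are $y_x,y_x'\in\Gamma_x$ with
$$c(x+h,y_x)-c(x,y_x)\le a\cdot h+\epsilon|h|,\qquad c(x+h,y'_x)-c(x,y'_x)\le b\cdot h+\epsilon|h|$$
for all $|h|<\delta$. These countably many sets cover the exceptional points.

Suppose $x,x+h\in S_{a,b,\delta}$ and $|h|<\delta$. Monotonicity for $(x,y_x)$ and $(x+h,y'_{x+h})$ gives $0\le(a-b)\cdot h+2\epsilon|h|$. Exchanging the two points, we obtain
$$|(a-b)\cdot h|\le\tfrac12|a-b||h|.$$
Hence the orthogonal projection onto $(a-b)^\perp$ is bi-Lipschitz on every subset of $S_{a,b,\delta}$ of diameter less than $\delta$. So $S_{a,b,\delta}$ is small. ∎

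Lemma 2 is all the information that the $m$-twist condition exploits. We gain more from the derivative in the other variable. Define
$$\Psi:X\times Y\to T^*Y,\qquad\Psi(x,y)=(y,D_yc(x,y)).$$
Its fibres are the leaves. The next proof is Minty's change of variables, as used in [MPW].

**Lemma 3.** If $c\in C^2$ and $\Gamma$ is $c$-monotone, then $\Psi(\Gamma)$ is $\ell$-rectifiable.

*Proof.* We may assume that $\Gamma$ lies in a product of closed coordinate balls on which $\|D^2_{yy}c\|\le\Lambda$. Take $(x,y),(x',y')\in\Gamma$, and let $q,q'$ be the values of $D_yc$ at these points. Monotonicity and Taylor's formula give
$$0\le c(x,y')-c(x,y)+c(x',y)-c(x',y')\le-(q-q')\cdot(y-y')+\Lambda|y-y'|^2.$$
Put $w=(\Lambda+1)y-q$, and define $w'$ likewise. Then $(w-w')\cdot(y-y')\ge|y-y'|^2$, so $|y-y'|\le|w-w'|$. Thus on $\Psi(\Gamma)$ both $y$ and $q=(\Lambda+1)y-w$ are Lipschitz functions of $w\in\mathbb R^\ell$. ∎

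## 3. Proof of Theorem A

Let $\Gamma$ be a closed $c$-monotone set carrying all optimal plans. Suppose $c$ is $m$-twisted off $N$. By Lemma 2, $\#\Gamma_x\le m$ outside the union of a small set and the projection $\pi_X(\Gamma\cap N)$. By Lemma 1, it suffices to show that this projection is $\mu$-null.

**(a)** Take $N=\emptyset$.

**(b)** If $\ell=n$, a leaf-null set is empty, so assume $\ell<n$. Fix a point of $N$. By the rank assumption we can choose $n-\ell$ of the coordinates of $x$, denoted $\xi(x)$, so that
$$\Theta=(\Psi,\xi):U\to\mathbb R^{2\ell}\times\mathbb R^{n-\ell}$$
is a bi-Lipschitz $C^1$ diffeomorphism from a neighbourhood $U$ of the point onto an open set. Countably many such $U$ cover $N$.

By Lemma 3 and Lipschitz extension, $\Psi(\Gamma\cap U)$ is covered by the images of countably many Lipschitz maps $\theta_j:\mathbb R^\ell\to\mathbb R^{2\ell}$. The set
$$S_j=\{(w,\xi)\in\mathbb R^\ell\times\mathbb R^{n-\ell}:(\theta_j(w),\xi)\in\Theta(N\cap U)\}$$
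is Borel. Since $N$ is leaf-null, its section over each $w$ is Lebesgue-null. By Fubini, $S_j$ is null in $\mathbb R^n$.

The set $\Gamma\cap N\cap U$ is covered by the images of the $S_j$ under the Lipschitz maps $(w,\xi)\mapsto\Theta^{-1}(\theta_j(w),\xi)$. It is therefore $\mathcal H^n$-null, and so is its projection to $X$.

**(c)** Take $N=N_m(c)$. This is the projection to $(x,y_0)$ of
$$\{(x,y_0,\dots,y_m):\ y_i\text{ distinct},\ D_xc(x,y_0)=\dots=D_xc(x,y_m)\}.$$
Cover the latter set by countably many products of closed coordinate balls, with the balls in $Y$ pairwise disjoint. This exhibits $N$ as a countable union of compact subanalytic sets.

Given an analytic map, a compact subanalytic set has a finite partition into $C^1$ submanifolds on each of which the map has constant rank [DM, §4]. Apply this to $\Psi$, and let $S\subset N$ be one of the submanifolds. The nonempty fibres of $\Psi|_S$ are manifolds of some dimension $d$. Since $N$ is leaf-null, $d\le n-\ell-1$.

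Locally on $S$ there is a $C^1$ map $\xi$ to $\mathbb R^d$ such that $(\Psi,\xi)$ is an immersion, and hence locally bi-Lipschitz. It maps $\Gamma\cap S$ into $\Psi(\Gamma)\times\mathbb R^d$. By Lemma 3, $\Gamma\cap S$ is $(\ell+d)$-rectifiable, so its projection to $X$ is small. ∎

**Example 1 (from the sphere to a knot).** Let $X=S^2\subset\mathbb R^3$, let $Y\subset\mathbb R^3$ be any real-analytic embedded circle, and let $c=|x-y|^2$. Then $(x,y)\in N_1(c)$ exactly when $x=\pm(y'-y)/|y'-y|$ for some $y'\in Y\setminus\{y\}$.

The leaves over $y$ are given by $x\cdot e=\text{const}$, where $e$ is a unit tangent to $Y$ at $y$. The function $y'\mapsto e\cdot(y'-y)/|y'-y|$ is analytic on the interval $Y\setminus\{y\}$ and tends to $1$ and $-1$ at its two ends. Its level sets are therefore countable, and $N_1(c)$ is leaf-null.

By Theorem A(c), $M(c)=1$. If $Y$ is knotted, it has four collinear points [Ku]. Then $\tau(c)\ge4$, so [Mo] gives four graphs at best.

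**Example 2 (Lebesgue-null is not enough).** Let $X=(0,1)^2$, $Y=(0,1)\times\{1,2\}$, and $c(x,(t,i))=(x_i-t)^2$. The set $N_1(c)=\{t=x_i\}$ is Lebesgue-null in $X\times Y$, but it is a union of leaves. Sending half of the mass at $x$ to $(x_1,1)$ and half to $(x_2,2)$ costs nothing. Hence $M(c)\geq2$.

## 4. A lower bound

For $c\in C^2$, put
$$\rho(c)=\sup_{(x,p)}\#\{y:D_xc(x,y)=p,\ \operatorname{rank}D^2_{xy}c(x,y)=n\}.$$
The following extends the two-graph example of [McR, Theorem 1.1].

**Proposition 4.** Let $c\in C^2$. If $\ell=n$, then $M(c)\ge\rho(c)$. If $\ell>n$ and $\rho(c)\ge1$, then $M(c)=\infty$.

*Proof.* Let $y_1,\dots,y_k$ be distinct points counted in the definition of $\rho$ at $(x_0,p)$. Choose a closed coordinate ball $B$ centred at $x_0=0$, and disjoint relatively compact open neighbourhoods $V_i$ of the $y_i$. Put $V=\bigcup V_i$.

Let $\varphi(x)=p\cdot x-\Lambda|x|^2$, with $\Lambda$ so large that $c(\cdot,y)-\varphi$ has positive definite Hessian on $B$ for all $y\in V$. For $y=y_i$ this function has a critical point at $0$. After shrinking the $V_i$, the implicit function theorem gives a $C^1$ map $S:V\to\operatorname{int}B$ such that $S(y_i)=0$ and $S(y)$ is the unique minimizer of $c(\cdot,y)-\varphi$ on $B$. Since
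$$DS=-(D^2_{xx}c-D^2\varphi)^{-1}D^2_{xy}c,$$
we may also assume that $S$ is a submersion.

Take any $\nu$ concentrated on $V$ and put $\mu=S_\#\nu$. Every plan $\gamma$ with these marginals satisfies
$$\int c\,d\gamma-\int\varphi\,d\mu\ \ge\ \int\big[c(S(y),y)-\varphi(S(y))\big]\,d\nu,$$
with equality exactly when $x=S(y)$ $\gamma$-a.e. So $(S\times\mathrm{id})_\#\nu$ is the unique optimal plan.

If $\ell=n$, shrink the $V_i$ so that $S$ maps each of them diffeomorphically onto one ball $B'$. Let $\mu$ be uniform on $B'$ and $\nu=\frac1k\sum_i\big((S|_{V_i})^{-1}\big)_\#\mu$. The optimal plan gives each graph mass at most $1/k$, so $M(c)\ge k$.

If $\ell>n$, take $\nu$ absolutely continuous. Then $\mu$ is absolutely continuous because $S$ is a submersion. For any Borel map $G$, the set $\{y:G(S(y))=y\}$ meets each fibre of $S$ at most once, so it is null by Fubini. The optimal plan thus gives every graph mass zero. ∎

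Together with Theorem A(a), this gives
$$\rho(c)\le M(c)\le\tau(c)\qquad\text{when }\ell=n.\tag{2}$$
In particular, if $\det D^2_{xy}c$ never vanishes, the $m$-twist condition is necessary as well as sufficient for $M(c)\le m$.

## 5. Proof of Theorem B

Theorem A(b) does not suffice here, because $D^2_{xy}c$ degenerates somewhere. Instead we show that, generically, a triple $(x,y,y')$ violating the twist condition can be recovered from $\Psi(x,y)$ by countably many Lipschitz maps. Lemma 3 then applies.

### 5.1 Finite germs

Let $F$ be a smooth map between Euclidean spaces. Let $\mathcal E$ be the ring of smooth germs at a point $z_0$, let $\mathfrak m$ be its maximal ideal, and let $I$ be the ideal generated by the components of $F-F(z_0)$. We say that $F$ is *finite at $z_0$* if $\dim_{\mathbb R}\mathcal E/I<\infty$.

Malgrange's preparation theorem [GG, Ch. IV, §3] says that in this case $\mathcal E$ is a finitely generated module over the ring of germs $g\circ F$ with $g$ smooth.

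**Lemma 5.**

(1) Finiteness at $z_0$ is an open condition on $(F,z_0)$, for the $C^\infty_{\rm loc}$ topology on $F$.

(2) If $F$ is finite at $z_0$, then $z_0$ has a neighbourhood on which the fibres of $F$ have bounded cardinality. This neighbourhood can be chosen to be a countable union of sets on each of which $F$ is injective with Lipschitz inverse.

*Proof.* (1) Finiteness implies that
$$\dim\mathcal E/(I+\mathfrak m^{k+1})\le k\tag{3}$$
for some $k$. Conversely, (3) forces $I+\mathfrak m^j=I+\mathfrak m^{j+1}$ for some $j\le k$. Nakayama's lemma then gives $\mathfrak m^j\subset I$, so $F$ is finite. For fixed $k$, condition (3) is a lower bound on the rank of a matrix of Taylor coefficients of $F$ at $z_0$. It is therefore open.

(2) Apply the Cayley–Hamilton theorem to multiplication by the coordinate $z_j$ on the finitely generated module $\mathcal E$. We obtain $P_j(w,t)$, a monic polynomial in $t$ of some degree $d_j$ with coefficients smooth in $w$, such that $P_j(F(z),z_j)=0$ near $z_0$. So near $z_0$ the fibres of $F$ have at most $\prod_j d_j$ points.

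Since $\partial_t^{d_j}P_j=d_j!$, the zero set of $P_j$ is covered by the sets
$$\{\partial_t^iP_j=0,\ \partial_t^{i+1}P_j\ne0\},\qquad0\le i<d_j.$$
By the implicit function theorem it is covered by countably many Lipschitz graphs $t=g_{j,s}(w)$, $s\in\mathbb N$. For each choice of indices $(s_j)_j$, the map $F$ has a Lipschitz inverse on
$$\{z:\ z_j=g_{j,s_j}(F(z))\text{ for all }j\}.$$
These countably many sets cover a neighbourhood of $z_0$. ∎

### 5.2 The double-point map

For smooth $c$ on $\mathbb R^n\times\mathbb R^\ell$ with $\ell\le n$, define the $n\times\ell$ matrix
$$A_c(x,y,y')=\int_0^1D^2_{xy}c\big(x,y+s(y'-y)\big)\,ds.$$
It satisfies $D_xc(x,y')-D_xc(x,y)=A_c\,(y'-y)$. Put
$$F_c(x,y,y')=\Big(y,\ \ D_yc(x,y),\ \ D_xc(x,y')-D_xc(x,y),\ \ \text{all }\ell\times\ell\text{ minors of }A_c\Big).$$
Then
$$y\ne y'\ \text{ and }\ D_xc(x,y)=D_xc(x,y')\quad\Longrightarrow\quad F_c(x,y,y')=(\Psi(x,y),0,0).\tag{4}$$

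The minors control the diagonal $y=y'$, and this is what makes $\mathcal U$ open. Adding them is Mond's device for double-point spaces [Md]. The next lemma follows the classical method of making a germ finite by adding generic terms of high degree.

**Lemma 6.** Let $\ell\le n$ and let $c_0$ be a real polynomial. There is a real polynomial $h$ such that $F_{c_0+th}$ is finite at every point for every real $t\ne0$.

*Proof.* Fix $d\ge3$ with $d>\deg c_0$. Let $H$ be the space of complex homogeneous polynomials $h(x,y)$ of degree $d$ with $h(x,0)\equiv0$.

We claim that, for $h$ outside a proper algebraic subset of $H$, the only complex zero of $F_h$ is the origin. Any zero has the form $(x_0,0,y_0)$, and satisfies
$$D_yh(x_0,0)=0,\qquad D_xh(x_0,y_0)=0,\qquad\operatorname{rank}A_h(x_0,0,y_0)<\ell.$$
When $x_0\neq0$, choose a linear form $\lambda$ with $\lambda(x_0)=1$. When $y_0\ne0$, choose a linear form $\eta$ with $\eta(y_0)=1$. We count linear conditions on $h$ in three cases.

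*Case 1: $x_0\ne0$, $y_0\ne0$.* The polynomial $h=(a\cdot y)\lambda(x)^{d-1}+(b\cdot x)\eta(y)^{d-1}$ lies in $H$ and has
$$D_yh(x_0,0)=a,\qquad D_xh(x_0,y_0)=b+(d-1)(a\cdot y_0)\lambda.$$
So the first two equations are $n+\ell$ independent conditions. They depend only on $[x_0:y_0]$, which has $n+\ell-1$ parameters.

*Case 2: $x_0=0$, $y_0\ne0$.* The polynomials $(b\cdot x)\eta(y)^{d-1}$ show that $D_xh(0,y_0)=0$ is $n$ independent conditions. They depend only on $[y_0]$, which has $\ell-1<n$ parameters.

*Case 3: $x_0\ne0$, $y_0=0$.* Put $B=A_h(x_0,0,0)=D^2_{xy}h(x_0,0)$. Then $Bu=0$ for some $u\ne0$. Euler's identity gives $x_0^TB=(d-1)D_yh(x_0,0)=0$. For fixed $x_0$ and $u$, these equations define a subspace of the $n\times\ell$ matrices of dimension $(n-1)(\ell-1)$, that is, of codimension $n+\ell-1$.

The linear map $h\mapsto B$ is onto. Indeed, $h=\lambda(x)^{d-2}x^TWy$ gives $B=(\mathrm{Id}+(d-2)\lambda x_0^T)W$, and the first factor has determinant $d-1$. So we have $n+\ell-1$ independent conditions. They depend only on $([x_0],[u])$, which has $n+\ell-2$ parameters.

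In each case the variety of pairs (parameter, $h$) satisfying the conditions has dimension less than $\dim H$. Its projection to $H$ lies in a proper algebraic subset, which proves the claim. Real polynomials are Zariski dense in $H$, so we may fix a real $h$ as in the claim.

Let $c=c_0+th$ with $t\ne0$. The components of $F_h$ are homogeneous, of the positive degrees $1$, $d-1$, $d-1$ and $\ell(d-2)$. Each component of $F_c$ is a nonzero multiple of the corresponding component of $F_h$, plus terms of lower degree.

Every complex fibre of $F_c$ is therefore bounded. Otherwise, normalizing an unbounded sequence in the fibre would produce a zero of $F_h$ on the unit sphere. A bounded complex algebraic set is finite.

Fix a real point $z_0$. By the Nullstellensatz, the ideal of $\mathbb R[z]$ generated by the components of $F_c-F_c(z_0)$ has finite codimension. It thus contains, for each $j$, a nonzero polynomial in $z_j$ alone. So the ideal $I$ of germs contains a power of each $z_j-z_{0,j}$, and $F_c$ is finite at $z_0$. ∎

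### 5.3 An open dense set of costs

Let $X,Y$ be closed and $\ell\le n$. Since $Y$ is connected, any two of its points lie in a common chart diffeomorphic to $\mathbb R^\ell$. So $X\times Y\times Y$ is covered by finitely many *boxes* $K\times L\times L$, where $K$ and $L$ are closed balls in charts $\mathbb R^n$ and $\mathbb R^\ell$.

Let $\mathcal U_0$ be the set of smooth $c$ such that, for every box, the map $F_c$ computed in its charts is finite at every point of the box.

For one box, this condition is open by Lemma 5(1) and compactness. It is also dense. Given $c$, polynomial approximation and Lemma 6 provide polynomials $P_j\to c$ in $C^\infty_{\rm loc}(\mathbb R^n\times\mathbb R^\ell)$ with $F_{P_j}$ finite everywhere. Take a smooth compactly supported $\chi$ equal to $1$ on a product of balls larger than $K$ and $L$. Then the costs $c+\chi(P_j-c)$ satisfy the condition and converge to $c$.

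There are finitely many boxes, so $\mathcal U_0$ is open and dense.

Let $c\in\mathcal U_0$. By Lemma 5(2) and compactness, the fibres of $F_c$ on each box have bounded cardinality. By (4), it follows that $\tau(c)<\infty$ and that $N_1(c)$ meets each leaf in a finite set.

**Proof of (i).** Take $\mathcal U=\mathcal U_0$. Let $c\in\mathcal U$ and let $\Gamma$ be $c$-monotone. In each box consider
$$Z=\{(x,y,y'):\ (x,y)\in\Gamma,\ y'\ne y,\ D_xc(x,y')=D_xc(x,y)\}.$$
By (4) and Lemma 3, $F_c(Z)$ is $\ell$-rectifiable. By Lemma 5(2), so is $Z$. Since $\ell\le n-1$, the projection of $Z$ to $X$ is small.

Outside these projections and the small set of Lemma 2, we have $\#\Gamma_x\le1$. Lemma 1 completes the proof.

**Proof of (ii).** The function $\rho$ is lower semicontinuous, because regular preimages persist under perturbation. It is finite on $\mathcal U_0$. Let $\mathcal U\subset\mathcal U_0$ be the open set on which $\rho$ is locally constant.

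This set is dense. By Baire's theorem, any nonempty open subset of $\mathcal U_0$ contains a nonempty open set on which $\rho$ is bounded. The part of that set where $\rho$ is maximal is open and nonempty, and it lies in $\mathcal U$.

Let $c\in\mathcal U$ and $k=\tau(c)$. Choose $x_0$ and distinct $y_1,\dots,y_k$ with the same value of $D_xc(x_0,y_i)$. Let $b$ be smooth and equal, in coordinates, to $(x-x_0)\cdot(y-y_i)$ near each $(x_0,y_i)$.

Replacing $c$ by $c+tb$ does not change $D_xc(x_0,y_i)$, and it adds $t\,\mathrm{Id}$ to $D^2_{xy}c(x_0,y_i)$. For small $t\ne0$ all these matrices are invertible. Hence $\rho(c)=\rho(c+tb)\ge k$, and (2) gives $\rho(c)=M(c)=\tau(c)$.

Now choose $(x,p)$ attaining $\rho(c)=k$. Since $\tau(c)=k$, all preimages of $p$ under $D_xc(x,\cdot):Y\to T_x^*X$ are regular. This map is not onto, since $Y$ is compact, so its degree mod 2 is zero. Thus $k$ is even.

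**Proof of (iii).** Now $\ell>n$. Take $\mathcal U=\{\rho\ge1\}$, which is open. It is dense, because adding a cut-off of $t\sum_{i\le n}x_iy_i$ creates a point of rank $n$ for all small $t\ne0$. Apply Proposition 4. ∎

## 6. Proof of Theorem C

### The negative statement

Let $r\ge2$, and say $\dim Y_1\ge n$. As in the proof of B(iii), the costs for which $D^2_{xy_1}c$ has rank $n$ at some point form an open dense subset of $C^r$. Take such a cost, and let $\nu_2,\dots,\nu_k$ be Dirac masses at the coordinates of that point. This leaves a two-marginal cost $\tilde c\in C^2(X\times Y_1)$ with $\rho(\tilde c)\ge1$.

If $\dim Y_1>n$, then $M(\tilde c)=\infty$ by Proposition 4.

If $\dim Y_1=n$, the image of some map $D_x\tilde c(x_0,\cdot)$ has nonempty interior. By Sard's theorem it contains a regular value, and this value has an even number of preimages. So $M(\tilde c)\ge\rho(\tilde c)\ge2$, as in [McR].

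In both cases $c$ is not a Monge cost.

### Reduction of the positive statement

Call a tuple of continuous functions $(\varphi,\psi_1,\dots,\psi_k)$ on $X,Y_1,\dots,Y_k$ *$c$-conjugate* if each one is the minimum, over the other variables, of $c$ minus the sum of the others. We normalize by $\min\psi_i=0$ for every $i$. The *contact set* of the tuple is $\Gamma=\{c=\varphi+\sum_i\psi_i\}$.

By Kantorovich duality (see [Pa]), for any marginals there is a conjugate tuple whose contact set carries all optimal plans.

Fix a coordinate cube $Q=[0,1]^n$ in $X$, disjoint nonempty compact sets $K_0,K_1\subset Y$, and $\epsilon>0$. For a conjugate tuple put
$$E=\{x\in Q:\ \Gamma_x\text{ meets both }K_0\text{ and }K_1\}.$$
This set is compact. Let $\mathcal B=\mathcal B(Q,K_0,K_1,\epsilon)$ be the set of continuous costs having a conjugate tuple with Lebesgue measure $|E|\ge\epsilon$.

*The set $\mathcal B$ is closed under uniform convergence.* Let $c_j\in\mathcal B$ converge to $c$. The $c_j$ are uniformly bounded and equicontinuous, and their normalized tuples inherit both properties. Along a subsequence the tuples converge uniformly to a $c$-conjugate tuple. By compactness of $K_0$ and $K_1$, its set $E$ contains $\limsup_jE_j$. Hence $|E|\ge\epsilon$.

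Take countably many cubes covering $X$, countably many pairs $(K_0,K_1)$ separating the points of $Y$, and rational $\epsilon$. If $c$ lies in none of the resulting sets $\mathcal B$, then every contact set has $\#\Gamma_x\le1$ for a.e. $x$. As in Lemma 1, $c$ is then a Monge cost.

By Baire's theorem, it remains to approximate any smooth $c_0$, in $C^r$, by costs outside one given $\mathcal B$.

### The case $\dim Y<n$

Contact sets are $c$-monotone subsets of $X\times Y$. So the proof of Theorem B(i) shows that $\mathcal U\cap\mathcal B=\emptyset$, and $\mathcal U$ is dense.

### A perturbation for the other two cases

Choose $\chi\in C^\infty(Y)$ equal to $0$ on $K_0$ and to $1$ on $K_1$. Consider
$$c(x,y)=c_0(x,y)+f(x)\chi(y),\qquad f\in C^\infty(X),\quad\|f\|_\infty\le1.$$
For a $c$-conjugate tuple define
$$u_j(x)=\min_{y\in K_j}\Big(c_0(x,y)-\sum_i\psi_i(y_i)\Big)\quad(j=0,1),\qquad g_\psi=u_0-u_1.$$
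On $E$ we have $\varphi=u_0=u_1+f$. Therefore
$$E\subset\{x\in Q:\ f(x)=g_\psi(x)\}.\tag{5}$$
It suffices to find $f$, arbitrarily small in $C^r$, such that the right side has measure less than $\epsilon$ for every tuple.

### The case $r<2$

The functions $u_j$ are Lipschitz and semiconcave on $Q$, with constants depending only on $c_0$. So on each segment in $Q$ parallel to the $x_1$-axis, the derivative $g_\psi'$ has total variation at most a constant $C$ independent of $f$ and $\psi$. Its pointwise derivative exists a.e. and satisfies $\int|g_\psi''|\le C$.

For a large integer $J$, take
$$f=J^{-2}(\log J)\sin(2\pi Jx_1),$$
multiplied by a fixed cutoff equal to $1$ near $Q$. Then $\|f\|_{C^r}=O(J^{r-2}\log J)$, which tends to $0$.

On each segment, $f'=g_\psi'$ almost everywhere on $\{f=g_\psi\}$, and hence also $f''=g_\psi''$ almost everywhere on that set. Thus
$$\log J\int_{\{f=g_\psi\}}|\sin(2\pi Jx_1)|\,dx_1\le C.$$
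The subset of $[0,1]$ where $|\sin(2\pi Jx_1)|\le\epsilon/2$ has measure at most $\epsilon/2$. By Fubini and (5),
$$|E|\le\frac\epsilon2+\frac{2C}{\epsilon\log J}<\epsilon$$
for large $J$.

### The case $r<2n/\ell_*$

We compare metric entropies, in the manner of Kolmogorov's and Vitushkin's work on superpositions.

Each $\psi_i$ is a minimum of functions of $y_i$ whose first and second derivatives are bounded independently of $f$, because $\|f\|_\infty\le1$. So on finitely many coordinate cubes covering $Y_i$, the functions $\psi_i$ are uniformly bounded, Lipschitz and semiconcave.

Bronshtein's theorem [Br] states that a uniformly bounded, uniformly Lipschitz family of convex functions on a cube in $\mathbb R^d$ has a $\delta$-net, in the sup norm, with at most $\exp(C\delta^{-d/2})$ elements. Moreover,
$$\|g_\psi-g_{\psi'}\|_\infty\le2\sum_i\|\psi_i-\psi'_i\|_\infty.$$
So for small $\delta$ there is a set $\mathcal G_\delta\subset C(Q)$, independent of $f$, such that
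$$\#\mathcal G_\delta\le\exp(C\delta^{-\ell_*/2})$$
and every $g_\psi$ is within $\delta$ of an element of $\mathcal G_\delta$.

Fix $s$ with $r<s<2n/\ell_*$. Fix a smooth $b:\mathbb R^n\to[0,1]$ that is positive exactly on $(0,1)^n$. By dominated convergence we can choose $\eta>0$ with
$$\int_{(0,1)^n}\min(1,2\eta/b)\le\epsilon/2.$$
Let $\sigma_j$ be independent random variables, uniform on $[0,1]$, and put
$$f(x)=J^{-s}\sum_{j\in\{0,\dots,J-1\}^n}\sigma_j\,b(Jx-j),\qquad\delta=\eta J^{-s}.$$
For every outcome, $f$ extends by zero to a smooth function on $X$ with $\|f\|_\infty\le1$ and $\|f\|_{C^r}=O(J^{r-s})$.

Fix $g\in\mathcal G_\delta$ and let $V_g=|\{x\in Q:|f(x)-g(x)|\le\delta\}|$. For $x$ in the interior of the $j$-th cell,
$$\mathbb P\big(|f(x)-g(x)|\le\delta\big)\le\min\big(1,\,2\eta/b(Jx-j)\big).$$
Hence $\mathbb EV_g\le\epsilon/2$. Also $V_g$ is a sum of $J^n$ independent variables with values in $[0,J^{-n}]$. Hoeffding's inequality gives $\mathbb P(V_g\ge\epsilon)\le\exp(-\epsilon^2J^n/2)$. Therefore
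$$\mathbb P\big(V_g\ge\epsilon\text{ for some }g\in\mathcal G_\delta\big)\le\exp\Big(C\eta^{-\ell_*/2}J^{s\ell_*/2}-\tfrac12\epsilon^2J^n\Big).$$

Since $s\ell_*/2<n$, the right side is less than $1$ for large $J$. Choose an outcome with $V_g<\epsilon$ for all $g\in\mathcal G_\delta$. By (5), every conjugate tuple of the resulting cost has $|E|<\epsilon$. This completes the proof of Theorem C. ∎

## References

[AM] M. A. Ahmadpoor, A. Moameni, *Stratified Monge–Kantorovich optimal transport problems*, arXiv:2404.13616.

[Br] E. M. Bronshtein, *ε-entropy of convex sets and functions*, Siberian Math. J. 17 (1976).

[CD] T. Champion, L. De Pascale, *On the twist condition and c-monotone transport plans*, Discrete Contin. Dyn. Syst. 34 (2014), 1339–1353.

[DM] L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996).

[GG] M. Golubitsky, V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973.

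[GM1] W. Gangbo, R. J. McCann, *The geometry of optimal transportation*, Acta Math. 177 (1996).

[GM2] W. Gangbo, R. J. McCann, *Shape recognition via Wasserstein distance*, Quart. Appl. Math. 58 (2000).

[JK] S. Jeong, J. Kitagawa, *Conditions for existence of single valued optimal transport maps on convex boundaries with nontwisted cost*, arXiv:2308.06826.

[KP] Y.-H. Kim, B. Pass, *A general condition for Monge solutions in the multi-marginal optimal transport problem*, arXiv:1307.6293.

[Ku] G. Kuperberg, *Quadrisecants of knots and links*, J. Knot Theory Ramifications 3 (1994).

[McP] R. J. McCann, B. Pass, *Optimal transportation between unequal dimensions*, arXiv:1805.11187.

[McR] R. J. McCann, L. Rifford, *The intrinsic dynamics of optimal transport*, J. Éc. polytech. Math. 3 (2016), 67–98.

[Md] D. Mond, *Some remarks on the geometry and classification of germs of maps from surfaces to 3-space*, Topology 26 (1987).

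[Mo] A. Moameni, *A characterization for solutions of the Monge–Kantorovich mass transport problem*, arXiv:1403.3103.

[MoP] A. Moameni, B. Pass, *Solutions to multi-marginal optimal transport problems concentrated on several graphs*, arXiv:1507.05923.

[MoR] A. Moameni, L. Rifford, *Uniquely minimizing costs for the Kantorovitch problem*, Ann. Fac. Sci. Toulouse Math. 29 (2020), 507–563.

[MPW] R. J. McCann, B. Pass, M. Warren, *Rectifiability of optimal transportation plans*, arXiv:1003.4556.

[Pa] B. Pass, *Multi-marginal optimal transport: theory and applications*, arXiv:1406.0026.
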